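\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{main*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{On the space of homogeneous metrics with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topology of the space of $G$-invariant metrics with positive Ricci curvature on a compact homogeneous space $G/H$. If non-empty, this space is diffeomorphic to a Euclidean space. Up to scaling, it has a natural compactification to a closed ball, whose points at infinity are the metrics of non-negative Ricci curvature on the fibers of homogeneous fibrations. The proof is based on a sharp monotonicity formula for the Ricci tensor under Cheeger deformations.
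\end{abstract}

\maketitle

A compact homogeneous space $G/H$ carries a $G$-invariant metric of positive Ricci curvature if and only if its fundamental group is finite, and in that case every normal homogeneous metric is an example~\cite{Ber}. Once existence is settled, the next question is uniqueness up to deformation. Can any two such metrics be joined by a path of invariant metrics with $\Ric>0$? More generally, what is the topology of the space they form? Without symmetry assumptions, spaces of metrics with $\Ric>0$ can be very complicated~\cite{KS,BEW}. Even homogeneous metrics on the same manifold can lie in different components if they are invariant under different actions~\cite{KS}.

\smallskip

For a fixed action, the answer is known for the two neighboring curvature conditions. The invariant metrics of non-negative sectional curvature form a star-shaped set, as observed by Huizenga--Tapp~\cite{HT} and Schwachh\"ofer--Tapp~\cite{ST}. Those of positive scalar curvature form a contractible set unless $G/H$ is flat. This follows from B\"ohm's theorem~\cite{Bo} that the homogeneous Ricci flow, which preserves this set, becomes extinct in finite time. For the Ricci curvature we know only of results on particular spaces, such as $SU(2)$~\cite{Mi}, generalized Wallach spaces~\cite{Ab} and spaces with two equivalent isotropy summands~\cite{CMMV}. The Ricci flow is of no help in general, since it can destroy the positivity of the Ricci curvature of a homogeneous metric~\cite{BW}. Nor is the set in question convex in the variables that we use; see Section~\ref{sec_examples}. The goal of this paper is to answer the above questions for every compact homogeneous space.

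\smallskip

Fix a bi-invariant metric $Q$ on $G$ and let $\fm$ be the orthogonal complement of $\fh$ in $\fg$. We describe a $G$-invariant metric $g$ by its inverse, i.e., by the positive-definite endomorphism $Y$ of $\fm$ such that
\[
g=Q(Y^{-1}\,\cdot\,,\cdot\,).
\]
This identifies the set $\M$ of invariant metrics with an open convex cone in a vector space, whose dimension we denote by $d$. The normal homogeneous metric corresponds to the identity $I$. Metrics up to scaling are parametrized by
\[
\Delta=\{Y\in\M\mid \tr Y=n\},\qquad n=\dim G/H.
\]
The closure $\bar\Delta$ is compact and convex, and its boundary $\partial\Delta$ consists of singular endomorphisms. If $Z\in\partial\Delta$ and $\fk=\fh\oplus\im Z$ is a subalgebra, then $Z$ is the inverse of a metric on the fiber $K/H$ of the corresponding homogeneous fibration. Let $\Omega\subset\M$ be the set of metrics with $\Ric>0$. Our main result is the following.

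\begin{main*}
Let $G/H$ be a compact homogeneous space with finite fundamental group.
\begin{itemize}
\item[(a)] The set $\Omega$ is star-shaped with respect to $I$ and diffeomorphic to $\R^d$. Its closure in $\M$ is the set of invariant metrics with $\Ric\ge0$.
\item[(b)] The closure of $\Omega\cap\Delta$ in $\bar\Delta$ is homeomorphic to a closed ball of dimension $d-1$, and $\Omega\cap\Delta$ corresponds to the open ball.
\item[(c)] A point $Z\in\partial\Delta$ lies in this closure if and only if $\fk=\fh\oplus\im Z$ is a subalgebra and the metric on $K/H$ defined by $Z$ has $\Ric\ge0$.
\end{itemize}
\end{main*}

We make no assumption on the isotropy representation, and $G$ and $H$ need not be connected. In particular, the theorem covers all left-invariant metrics on compact semisimple Lie groups. We also obtain the following:
\smallskip
\begin{itemize}
\item[$\blacktriangleright$] Any two $G$-invariant Einstein metrics on $G/H$ are isotopic through invariant metrics of positive Ricci curvature.
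\item[$\blacktriangleright$] The quotient of $\Omega$ by the gauge group $N(H)/H$ is contractible.
\item[$\blacktriangleright$] For each $p\le n$, the invariant metrics whose Ricci tensor has at least $p$ positive eigenvalues form a set diffeomorphic to $\R^d$.
\end{itemize}
\smallskip

We now describe the proof. The ray $Y+sI$, $s\ge0$, is the Cheeger deformation~\cite{Ch} of $g$ by the action of $G$, and it is the path used in~\cite{HT,ST}. We consider the Ricci tensor with both indices raised, denoted $R(Y)$, and write its derivative along the ray as a sum of squares. This yields
\[
R(Y+sI)\ \ge\ R(Y)+(s^2+2sy_{\min})\,R(I),
\]
where $y_{\min}$ is the smallest eigenvalue of $Y$. The weaker inequality $R(Y+sI)\ge R(Y)$ can also be extracted from Lott's work on Riemannian submersions~\cite{Lo}; see Remark~\ref{rem_Lott}. Our estimate is strict and remains meaningful on rays that start in $\partial\Delta$. It shows that the boundary of $\Omega$ is a continuous radial graph. It then remains to decide where this graph reaches $\partial\Delta$. Compactifying by inverse metrics and sorting boundary points according to whether they define subalgebras is a technique of Pulemotov--Ziller~\cite{PZ}, who use it for the scalar curvature. Part~(c) is a counterpart of their dichotomy for the full Ricci tensor.

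\smallskip

Transitivity is essential to the argument. For other actions the effect of Cheeger deformations on the Ricci curvature is much more delicate~\cite{CSS}. We do not know whether the space of invariant metrics with $\Ric>0$ on a cohomogeneity one manifold, which is non-empty if the fundamental group is finite~\cite{GZ}, is always connected.

\smallskip

In Section~\ref{sec_prelim} we express the Ricci tensor in terms of the inverse metric. Section~\ref{sec_mono} contains the monotonicity formula, and Section~\ref{sec_infinity} deals with the behavior of the Ricci tensor near $\partial\Delta$. We prove the theorem and its consequences in Section~\ref{sec_proof}, and discuss two examples in Section~\ref{sec_examples}.

\section{Preliminaries}\label{sec_prelim}

Let $G$ be a compact Lie group and $H$ a closed subgroup such that $G/H$ is connected. Fix an $\Ad_G$-invariant inner product $Q$ on $\fg$ and write $\fg=\fh\oplus\fm$ with $\fm=\fh^\perp$. Let $V$ be the vector space of $Q$-symmetric endomorphisms of $\fm$ that commute with $\Ad_H$. Thus $d=\dim V$, and $\M$ is the cone of positive-definite elements of $V$. Inequalities between elements of $V$ are understood as inequalities between quadratic forms.

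Choose a $Q$-orthonormal basis $(z_a)$ of $\fh$ and consider the Casimir operator
\[
C=-\sum_a(\ad z_a)^2_{|\fm}.
\]
It is symmetric and non-negative. Every $Y\in V$ commutes with $\ad\fh$ and hence with $C$.

Let $g$ be the metric with inverse $Y\in\M$. We define $R(Y)\in V$ by
\[
Q(R(Y)v,v)=\Ric(g)(Yv,Yv),\qquad v\in\fm.
\]
Since $Y$ is invertible, $R(Y)$ and $\Ric(g)$ have the same signature. The map $R$ is continuous on $\M$. The Ricci tensor is scale-invariant, and hence
\begin{equation}\label{scaling}
R(tY)=t^2R(Y),\qquad t>0.
\end{equation}

Choose a $Q$-orthonormal basis $(e_j)$ of $\fm$ with $Ye_j=y_je_j$, and set
\[
c_{jk}(v)=Q([e_j,e_k],v)=Q([v,e_j],e_k).
\]
The following is a rearrangement of a standard formula; compare~\cite[Proposition~1.14]{GZ}.

\begin{lem}\label{lem_formula}
For all $Y\in\M$ and $v\in\fm$,
\begin{equation}\label{Ricci}
Q(R(Y)v,v)=Q(CYv,Yv)+\frac14\sum_{j,k}\Big(y_jy_k\,c_{jk}(v)^2-\frac{(y_j-y_k)^2}{y_jy_k}\,c_{jk}(Yv)^2\Big).
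\end{equation}
\end{lem}

\begin{proof}
The vectors $X_j=\sqrt{y_j}\,e_j$ are $g$-orthonormal. Since $\fg$ is unimodular, \cite[Corollary~7.38]{Bes} gives
\[
\Ric(g)(X,X)=-\frac12\sum_j\big|[X,X_j]_\fm\big|_g^2-\frac12B(X,X)+\frac14\sum_{j,k}g([X_j,X_k]_\fm,X)^2
\]
for $X\in\fm$, where $B$ is the Killing form. Put $X=Yv$. The first and third terms are equal to
\[
-\frac14\sum_{j,k}\Big(\frac{y_j}{y_k}+\frac{y_k}{y_j}\Big)c_{jk}(Yv)^2
\qquad\text{and}\qquad
\frac14\sum_{j,k}y_jy_k\,c_{jk}(v)^2.
\]
The operator $\ad X$ is $Q$-skew-symmetric and maps $\fh$ into $\fm$. Computing its squared norm in the basis $(z_a,e_j)$, we find
\[
-B(X,X)=2Q(CX,X)+\sum_{j,k}c_{jk}(X)^2.
\]
Adding the three terms proves~\eqref{Ricci}.
\end{proof}

For the normal homogeneous metric, we obtain
\begin{equation}\label{normal}
Q(R(I)v,v)=Q(Cv,v)+\frac14\sum_{j,k}c_{jk}(v)^2.
\end{equation}
Hence $R(I)\ge0$. By~\cite{Ber}, we have $R(I)>0$ if and only if $\pi_1(G/H)$ is finite.

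Let $\fk=\fh\oplus\fn$ be an $\Ad_H$-invariant subalgebra with $\fn\subset\fm$, and let $K$ be the Lie subgroup generated by $H$ and $\exp\fk$. It need not be closed in $G$, but $H$ is closed in $K$, and so $K/H$ is a homogeneous manifold. The proof of Lemma~\ref{lem_formula} uses only the existence of $Q$, and therefore applies to $K/H$. The Casimir operator of $K/H$ is $C_{|\fn}$. We denote the map $R$ of this space by $R_\fk$.

\section{The monotonicity formula}\label{sec_mono}

The endomorphisms $Y_s=Y+sI$ have a common basis of eigenvectors. This allows us to differentiate~\eqref{Ricci} term by term, even when the Ricci tensor is not diagonal in that basis.

\begin{prop}\label{prop_derivative}
Let $Y\in V$ be positive semi-definite, and set
\[
p_{jk}=(y_j+s)(y_k+s),\qquad \sigma_{jk}=y_j+y_k+2s.
\]
Then, for all $v\in\fm$ and $s>0$,
\begin{align*}
\frac{d}{ds}Q(R(Y_s)v,v)
&=2Q(CY_sv,v)+\sum_{j,k}\frac{p_{jk}}{\sigma_{jk}}\,c_{jk}(v)^2\\
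&\quad+\frac14\sum_{j,k}\frac{(y_j-y_k)^2}{\sigma_{jk}}\Big(c_{jk}(v)-\frac{\sigma_{jk}}{p_{jk}}\,c_{jk}(Y_sv)\Big)^2.
\end{align*}
\end{prop}

\begin{proof}
The derivative of $Q(CY_sv,Y_sv)$ is $2Q(CY_sv,v)$. Now fix $j,k$, drop them from the notation, and write
\[
\delta=y_j-y_k,\qquad a=c_{jk}(v),\qquad b=c_{jk}(Y_sv).
\]
Then $\delta$ and $a$ do not depend on $s$, while $p'=\sigma$ and $b'=a$. Moreover, $\sigma^2=4p+\delta^2$. It follows that
\begin{align*}
\frac{d}{ds}\Big(pa^2-\frac{\delta^2}{p}\,b^2\Big)
&=\sigma a^2-\frac{2\delta^2}{p}\,ab+\frac{\delta^2\sigma}{p^2}\,b^2\\
&=\frac{4p}{\sigma}\,a^2+\frac{\delta^2}{\sigma}\Big(a-\frac{\sigma}{p}\,b\Big)^2.
\end{align*}
Dividing by $4$ and summing over $j,k$ completes the proof.
\end{proof}

\begin{cor}\label{cor_mono}
Let $Y\in V$ be positive semi-definite with smallest eigenvalue $y_{\min}$. If $0<s\le t$, then
\begin{equation}\label{mono}
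R(Y+tI)\ \ge\ R(Y+sI)+\big((t+y_{\min})^2-(s+y_{\min})^2\big)R(I).
\end{equation}
If $Y\in\M$, this also holds for $s=0$.
\end{cor}

\begin{proof}
The operators $C\ge0$ and $Y_s$ commute, and so $CY_s\ge(s+y_{\min})C$. The number $2p_{jk}/\sigma_{jk}$ is the harmonic mean of $y_j+s$ and $y_k+s$, and hence is at least $s+y_{\min}$. Discarding the last sum in Proposition~\ref{prop_derivative} and using~\eqref{normal}, we get
\[
\frac{d}{ds}R(Y_s)\ \ge\ 2(s+y_{\min})\,R(I).
\]
Integration gives~\eqref{mono}. The last claim follows by continuity.
\end{proof}

By~\eqref{scaling}, equality holds in~\eqref{mono} whenever $Y$ is a multiple of $I$. Thus the coefficient of $R(I)$ cannot be improved. Notice also that Corollary~\ref{cor_mono} does not require the fundamental group to be finite. It shows that the invariant metrics with $\Ric\ge0$ form a star-shaped set on every compact homogeneous space.

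\begin{rem}\label{rem_Lott}
The metric with inverse $Y+sI$ is the base of a Riemannian submersion with total space $(G/H,g)\times(G,\frac1sQ)$. By homogeneity, all fibers have the same volume. Lott~\cite{Lo} showed that lower Ricci curvature bounds descend to the Bakry--\'Emery tensor of the base, with the volume of the fibers as the weight. Here the weight is constant, and his computation gives a geometric explanation of why $R(Y+sI)$ does not decrease. For a non-transitive action, the weight is in general not constant.
\end{rem}

\section{The Ricci tensor at infinity}\label{sec_infinity}

We now study $R(Z+sI)$ as $s\to0$, where $Z\in\partial\Delta$. Put $\fn=\im Z$. This is a non-zero proper $\Ad_H$-invariant subspace of $\fm$, and its orthogonal complement in $\fm$ is $\ker Z$. For $v\in\fm$, let $v_\fn$ be the orthogonal projection of $v$ to $\fn$.

\begin{prop}\label{prop_limit}
Let $Z\in\partial\Delta$ and $\fk=\fh\oplus\fn$.
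\begin{itemize}
\item[(a)] If $\fk$ is not a subalgebra, then there exists $v\in\fm$ such that
\[
\lim_{s\to0}Q(R(Z+sI)v,v)=-\infty.
\]
\item[(b)] If $\fk$ is a subalgebra, then for all $v\in\fm$,
\[
\lim_{s\to0}Q(R(Z+sI)v,v)=Q(R_\fk(Z_{|\fn})v_\fn,v_\fn).
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $Ze_j=y_je_j$ and $J=\{j\mid y_j>0\}$, so that the vectors $e_j$ with $j\in J$ span $\fn$. Apply~\eqref{Ricci} to $Z+sI$ and let $s\to0$. The Casimir term converges to $Q(CZv,Zv)$. The summands fall into three groups.

If $j,k\notin J$, the summand equals $s^2c_{jk}(v)^2$ and tends to $0$. If $j,k\in J$, it converges to
\begin{equation}\label{fiber_term}
y_jy_k\,c_{jk}(v)^2-\frac{(y_j-y_k)^2}{y_jy_k}\,c_{jk}(Zv)^2.
\end{equation}
If $j\in J$ and $k\notin J$, the summands with indices $(j,k)$ and $(k,j)$ are both equal to
\begin{equation}\label{mixed_term}
s(y_j+s)\,c_{jk}(v)^2-\frac{y_j^2}{s(y_j+s)}\big(c_{jk}(Zv)+s\,c_{jk}(v)\big)^2.
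\end{equation}
In particular, all summands stay bounded from above.

Suppose that $\fk$ is not a subalgebra. Since $[\fh,\fk]\subset\fk$, the space $[\fn,\fn]$ is not orthogonal to $\ker Z$. Hence there exist $w\in\fn$, $j\in J$ and $k\notin J$ with $c_{jk}(w)\ne0$. If we choose $v$ such that $Zv=w$, then~\eqref{mixed_term} tends to $-\infty$. This proves~(a).

Suppose now that $\fk$ is a subalgebra. For $j\in J$ and $k\notin J$, we have $c_{jk}(Zv)=Q([Zv,e_j],e_k)=0$, and so~\eqref{mixed_term} tends to $0$. For $j,k\in J$, we have $[e_j,e_k]\in\fk$, and hence $c_{jk}(v)=c_{jk}(v_\fn)$. Finally, $Zv=Zv_\fn$. Therefore, the limit of the Casimir term and the terms~\eqref{fiber_term} add up to the right-hand side of~\eqref{Ricci} for the space $K/H$, the inverse metric $Z_{|\fn}$ and the vector $v_\fn$. This proves~(b).
\end{proof}

Proposition~\ref{prop_limit} alone does not determine the sign of the Ricci curvature near $Z$, because the limit in~(b) vanishes on $\ker Z$ and possibly on parts of $\fn$. The monotonicity formula supplies the missing information.

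\begin{cor}\label{cor_boundary}
Assume that $\pi_1(G/H)$ is finite, and let $Z\in\partial\Delta$. Then $R(Z+sI)>0$ for all $s>0$ if and only if $\fk=\fh\oplus\im Z$ is a subalgebra and $R_\fk(Z_{|\fn})\ge0$.
\end{cor}

\begin{proof}
The two conditions are necessary by Proposition~\ref{prop_limit}. Conversely, suppose that they hold. Since the smallest eigenvalue of $Z$ is $0$, inequality~\eqref{mono} reads
\[
R(Z+tI)\ge R(Z+sI)+(t^2-s^2)R(I),\qquad 0<s\le t.
\]
Letting $s\to0$ and using Proposition~\ref{prop_limit}(b), we obtain $R(Z+tI)\ge t^2R(I)>0$.
\end{proof}

\section{The space of metrics with positive Ricci curvature}\label{sec_proof}

In this section $\pi_1(G/H)$ is finite, so that $R(I)>0$. If $d=1$, then $\M$ consists of the positive multiples of $I$ and there is nothing to prove. We thus assume that $d\ge2$.

It is no harder to treat all signatures at once. Let
\[
\lambda_1(Y)\ge\cdots\ge\lambda_n(Y)
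\]
be the eigenvalues of $R(I)^{-1/2}R(Y)R(I)^{-1/2}$. They are continuous on $\M$, and $\lambda_p(I)=1$ for all $p$. The set
\[
\Omega_p=\{Y\in\M\mid\lambda_p(Y)>0\}
\]
is an open cone. It consists of the metrics whose Ricci tensor has at least $p$ positive eigenvalues, and $\Omega_n=\Omega$. By~\eqref{mono} and the min-max principle,
\begin{equation}\label{eigen}
\lambda_p(Z+tI)\ge\lambda_p(Z+sI)+t^2-s^2,\qquad Z\in\partial\Delta,\quad 0<s\le t.
\end{equation}
In particular, $\lambda_p(Z+tI)>0$ for large $t$, and we can define
\[
\tau_p(Z)=\inf\{s>0\mid\lambda_p(Z+sI)>0\}\in[0,\infty).
\]

\begin{lem}\label{lem_tau}
For $Z\in\partial\Delta$ and $s>0$, the number $\lambda_p(Z+sI)$ has the same sign as $s-\tau_p(Z)$. The function $\tau_p$ is continuous on $\partial\Delta$.
\end{lem}

\begin{proof}
The first claim holds since $\lambda_p(Z+sI)$ is continuous and, by~\eqref{eigen}, strictly increasing in $s$. If $s>\tau_p(Z)$, then $\lambda_p(Z+sI)>0$. The same is true for all $Z'$ near $Z$, which gives $\tau_p(Z')<s$. Likewise, if $0<s<\tau_p(Z)$, then $\lambda_p(Z'+sI)<0$ for all $Z'$ near $Z$, and hence $\tau_p(Z')>s$. Since $\tau_p\ge0$, this proves continuity.
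\end{proof}

\begin{prop}\label{prop_ball}
Let $1\le p\le n$.
\begin{itemize}
\item[(a)] The set $\Omega_p$ is star-shaped with respect to $I$ and diffeomorphic to $\R^d$. Its closure in $\M$ is $\{Y\in\M\mid\lambda_p(Y)\ge0\}$.
\item[(b)] There is a homeomorphism from $\bar\Delta$ onto the closure of $\Omega_p\cap\Delta$ in $\bar\Delta$ which maps $\Delta$ onto $\Omega_p\cap\Delta$.
\item[(c)] A point $Z\in\partial\Delta$ lies in this closure if and only if $\tau_p(Z)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Y\in\M$ and $0<u<1$. By~\eqref{scaling} and Corollary~\ref{cor_mono},
\[
R\big((1-u)I+uY\big)=u^2R\Big(Y+\frac{1-u}{u}\,I\Big)\ge u^2R(Y)+(1-u)^2R(I).
\]
Hence
\[
\lambda_p\big((1-u)I+uY\big)\ge u^2\lambda_p(Y)+(1-u)^2.
\]
If $\lambda_p(Y)\ge0$, the segment from $I$ to $Y$ thus lies in $\Omega_p$, except possibly for the endpoint $Y$. This shows that $\Omega_p$ is star-shaped and identifies its closure. An open star-shaped subset of $V$ is diffeomorphic to $V$, which completes the proof of~(a).

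The set $\bar\Delta$ is a convex body of dimension $d-1$ with $I$ in its interior. Each of its points other than $I$ can be written uniquely as $I+u(Z-I)$ with $Z\in\partial\Delta$ and $0<u\le1$. For $u<1$, this point is a positive multiple of $Z+\frac{1-u}{u}I$. By Lemma~\ref{lem_tau}, it lies in $\Omega_p$ if and only if
\[
u<r(Z),\qquad\text{where}\qquad r(Z)=\frac1{1+\tau_p(Z)}.
\]
The function $r\colon\partial\Delta\to(0,1]$ is continuous. Consequently,
\[
\Phi\big(I+u(Z-I)\big)=I+u\,r(Z)(Z-I),\qquad\Phi(I)=I,
\]
defines a continuous injective map $\Phi\colon\bar\Delta\to\bar\Delta$ with $\Phi(\Delta)=\Omega_p\cap\Delta$. As $\bar\Delta$ is compact, $\Phi$ is a homeomorphism onto its image, and this image is the closure of $\Phi(\Delta)$. This proves~(b). Finally, $Z\in\partial\Delta$ lies in the image of $\Phi$ if and only if $r(Z)=1$, which is~(c).
\end{proof}

\begin{proof}[Proof of the main theorem]
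Parts~(a) and~(b) are the case $p=n$ of Proposition~\ref{prop_ball}. By Lemma~\ref{lem_tau}, we have $\tau_n(Z)=0$ if and only if $R(Z+sI)>0$ for all $s>0$. Hence part~(c) follows from Proposition~\ref{prop_ball}(c) and Corollary~\ref{cor_boundary}.
\end{proof}

We record some consequences.

\begin{cor}
Let $G/H$ be a compact homogeneous space of positive dimension with finite fundamental group.
\begin{itemize}
\item[(a)] Any two invariant Einstein metrics can be joined by a path of invariant metrics with $\Ric>0$.
\item[(b)] The quotient of $\Omega$ by $N(H)/H$ is contractible.
\item[(c)] The set of positive-definite invariant tensors $T$ for which the equation $\Ric(g)=cT$ has an invariant solution with $c>0$ is path-connected.
\end{itemize}
\end{cor}

\begin{proof}
An invariant Einstein metric on $G/H$ has positive Einstein constant. Indeed, if the constant were non-positive, Bochner's theorem would make all Killing fields parallel, and $G/H$ would be flat. Thus Einstein metrics lie in $\Omega$, which proves~(a). The normalizer $N(H)$ acts on $V$ by conjugation with orthogonal maps. This action is linear and fixes $I$, so the straight-line contraction of $\Omega$ to $I$ descends to the quotient. This proves~(b). The set in~(c) is the image of $(0,\infty)\times\Omega$ under the continuous map $(t,g)\mapsto t\Ric(g)$.
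\end{proof}

\section{Examples}\label{sec_examples}

\subsection{The group $SU(2)$}
Here $H$ is trivial and $d=6$. Normalize $Q$ so that $[e_1,e_2]=e_3$, and cyclically, for every oriented orthonormal basis. If $(i,j,k)$ is a permutation of $(1,2,3)$, formula~\eqref{Ricci} shows that $e_i$ is an eigenvector of $R(Y)$ with eigenvalue
\[
\frac12\Big(y_jy_k-\frac{y_i^2(y_j-y_k)^2}{y_jy_k}\Big).
\]
Thus $\Ric>0$ if and only if the eigenvalues $1/y_i$ of the metric satisfy the strict triangle inequalities, in agreement with~\cite{Mi}. Let $Z\in\partial\Delta$ have eigenvalues $a,b,0$. Then $Z+sI\in\Omega$ if and only if
\[
\frac1s<\frac1{a+s}+\frac1{b+s},
\]
which is equivalent to $s^2>ab$. Hence
\[
\tau_3(Z)=\sqrt{ab}.
\]
This vanishes exactly when $Z$ has rank one, as the theorem predicts, since the only proper non-zero subalgebras are the lines. The closure of $\Omega\cap\Delta$ is therefore a five-dimensional ball that meets $\partial\Delta$ in a real projective plane. The example also shows that $\tau_n$ need not be Lipschitz.

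\subsection{The flag manifold $SU(3)/T^2$}
The isotropy representation is the sum of three inequivalent two-dimensional modules, and $\bar\Delta$ is a triangle. A metric with eigenvalues $x_i=1/y_i$ has positive Ricci curvature if and only if
\[
6x_jx_k+x_i^2-x_j^2-x_k^2>0
\]
for all permutations $(i,j,k)$ of $(1,2,3)$. The three vertices of $\bar\Delta$ correspond to the three intermediate subgroups isomorphic to $U(2)$. Their fibers are round two-spheres, and so the vertices lie in the closure of $\Omega\cap\Delta$. No other point of $\partial\Delta$ does, because any two of the modules generate $\fg$. In particular, the closure contains the vertices but not the midpoints of the sides. It follows that $\Omega$ is not convex, although it is star-shaped.

\end{document}
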